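\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CC{{\mathbb C}}
\newcommand\cP{{\mathcal P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\DW{{\mathcal D}(W)}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\artanh{\operatorname{artanh}}
\newcommand\const{\mathrm{const}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Matrix weights with two commuting operators]
{A classification of matrix Jacobi weights with two commuting second
order operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pacharoni and Rom\'an showed that a family of matrix weights $W$
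coming from the complex projective spaces has, besides a symmetric
hypergeometric operator $D$, a second symmetric operator $E$ of order
two, and that $D$ and $E$ generate the affine algebra of a union of
lines. We extend this theorem to two further families, one of
arbitrary size and one of size three, and we prove a converse. The
three families exhaust the irreducible weights with a symmetric
hypergeometric operator whose algebra $\DW$ is commutative and contains
a second order operator with a leading coefficient of simple spectrum.
In each case $D$ and $E$ generate all of $\DW$. An example shows that
the hypergeometric operator cannot be omitted from the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

By Bochner's theorem, the Jacobi polynomials are the only orthogonal
polynomials on a bounded interval that are eigenfunctions of a second
order differential operator. The corresponding question for matrix
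valued polynomials was raised in \cite{D}. Spherical functions on
symmetric spaces of rank one have supplied many examples
\cite{GPT,PT,HP}, and they show a feature with no scalar counterpart:
one sequence of polynomials can have two independent second order
operators. This paper is about the weights for which this happens.

A \emph{weight} will be a smooth integrable function $W$ on $(0,1)$
whose values are positive definite matrices of size $N=\ell+1\ge2$. Two
weights are \emph{equivalent} if they differ by a congruence
$W\mapsto M^*WM$ with $M$ constant, and possibly by the reflection
$u\mapsto1-u$. A weight is \emph{irreducible} if it is not equivalent
to a block diagonal one. On $\cP=\CC^N[u]$ we use the inner product
$$\langle F,G\rangle=\int_0^1G(u)^*W(u)F(u)\,du .$$
Let $\cP_w$ be the space of polynomials of degree at most $w$ which are
orthogonal to those of degree less than $w$. If $\{P_w\}$ is a sequence
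of matrix valued orthogonal polynomials, the columns of $P_w^*$ form a
basis of $\cP_w$.

We consider operators $\sum_iF_i(u)\,d^i/du^i$ with matrix polynomial
coefficients, $\deg F_i\le i$. Those which preserve every $\cP_w$ form
the algebra $\DW$. It contains all symmetric operators and is spanned
by them over $\CC$ \cite{GT}. Following \cite{T}, an operator is
\emph{hypergeometric} if it has the form
\begin{equation}\label{D}
D=u(1-u)\frac{d^2}{du^2}+(C-uU)\frac d{du}-V
\end{equation}
with constant matrices $C,U,V$. We call a second order operator
\emph{regular} if its leading coefficient has $N$ distinct eigenvalues
at some point.

Three families of weights $W(u)=u^\beta(1-u)^\alpha Z(u)$ will appear.
In all of them $\alpha,\beta>-1$. We write
$$\rho_{a,k}(r)=\binom{a+r-1}{r}\binom{k+\ell-r-1}{\ell-r},
\qquad r=0,\dots,\ell,$$
for the Hahn weight.

\smallskip\noindent\textbf{Type I.} Here $\ell\ge1$, $0<k<\beta+1$ and
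$$Z_{ij}=\sum_{r=0}^\ell\rho_{\beta+1-k,k}(r)\binom ri\binom rj
(1-u)^{\ell-r}u^{i+j}.$$

\noindent\textbf{Type II.} Here $\ell\ge2$ and $\alpha>-\frac12$. Let
$h_0,\dots,h_\ell$ be the orthogonal polynomials for
$\rho=\rho_{\alpha+1/2,\alpha+1/2}$, monic in the variable $2r-\ell$.
With $c=\sqrt{1-u}$,
$$Z_{ij}=c^{i+j}\sum_{r=0}^\ell\rho(r)h_i(r)h_j(r)
(1-c)^{2r}(1+c)^{2\ell-2r}.$$
This is even in $c$, hence a polynomial in $u$.

\smallskip\noindent\textbf{Type III.} Here $\ell=2$, and $p$ is real
with $|p|<\beta+2$ and $|p+1|<2\alpha+2$. We put
$\kappa=\frac{2\alpha+1-p}{2\alpha+3+p}$,
$\tau=\frac{\beta+2+p}{\beta+2-p}$ and
$$Z=\Phi^*\diag\bigl(1,\tau(1-u),\kappa\bigr)\Phi,\qquad
\Phi=\begin{pmatrix}2-u&u&\kappa u^2\\2&u&0\\u&u&u^2+(\kappa-1)u
\end{pmatrix}.$$

The weights of type I, together with the operator $D$ below, were
obtained by Pacharoni and Tirao \cite{PT} from the complex projective
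spaces. The rest of the following statement is due to Pacharoni and
Rom\'an \cite{PR}.

\begin{thm}\label{old}
A weight of type I has a symmetric hypergeometric operator $D$, in
which $U$ is diagonal with distinct entries and $C$ is lower bidiagonal
with $C_{i,i-1}=i$. It also has a regular symmetric second order
operator $E$ commuting with $D$. The algebra generated by $D$ and $E$
is the affine algebra of a union of $N$ lines with distinct slopes.
\end{thm}

Our main result extends this to types II and III, and shows that it
extends no further as long as $\DW$ is commutative.

\begin{thm}\label{main}
Every weight of type I, II or III is irreducible and has a symmetric
hypergeometric operator. If $W$ is any irreducible weight with a
symmetric hypergeometric operator \eqref{D}, the following conditions
are equivalent.
\begin{enumerate}
\item[(a)] $\DW$ is commutative and contains a regular second order
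operator.
\item[(b)] $U$ has $N$ distinct eigenvalues, and $D$ commutes with a
regular symmetric second order operator.
\item[(c)] There is a regular symmetric second order operator $E$ such
that $x\mapsto D$, $y\mapsto E$ defines an isomorphism
$$\CC[x,y]\Big/\Bigl\langle\prod_{j=0}^\ell(y-J_jx-d_j)\Bigr\rangle
\simeq\DW,$$
for some real $J_j,d_j$ with the $J_j$ distinct.
\item[(d)] $W$ is equivalent to a weight of type I, II or III.
\end{enumerate}
\end{thm}

In particular each of these weights has a sequence of orthogonal
polynomials on which $D$ and $E$ have real diagonal eigenvalues. For
type II we give the eigenvalues and the lines in Subsection \ref{secII}.
The weights of type II, and those of type III with $p\ne-1$, are not
equivalent to weights of type I. We do not know these two families from
the literature, although special members may occur among the group
examples of \cite{HP}. For type I the equality $\DW=\CC[D,E]$, which
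comes out as a by-product, was conjectured for $\ell=2$ by Gr\"unbaum
and de la Iglesia \cite{GI}.

The closest classification results are of two kinds. In size two, the
real symmetric hypergeometric operators were listed by Casper \cite{C}
with the help of computer algebra; see also \cite{CGPSZ}. In arbitrary
size, Casper and Yakimov \cite{CY} showed that, under fullness and
positivity assumptions, a weight with a second order operator is a
bispectral Darboux transformation of a sum of classical weights.
Theorem \ref{main} concerns a smaller class, but it gives an explicit
list in every size.

Several of our tools have earlier sources. We start from the
factorization of the weight used in \cite{DG}. The local conditions of
Section \ref{normal} resemble the trivial monodromy conditions of
\cite{GV}. The banded operators in Proposition \ref{comm} belong to the
Fourier algebra of \cite{CY}, and Lemma \ref{hahn} is an elementary
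instance of Leonard's theorem \cite{L}.

Section \ref{normal} reduces the problem to constant Hermitian
matrices, and Section \ref{algebra} studies $\DW$. Section \ref{exist}
constructs $D$ and $E$ for types II and III, and Section \ref{class}
contains the classification. In Section \ref{example} we give an
irreducible weight which satisfies (a) but has no symmetric
hypergeometric operator. We do not classify weights of that kind.

\section{A normal form for the triple $\{W,D,E\}$}\label{normal}

\subsection{Frames}
Put $s=\sin\theta$, $c=\cos\theta$, $u=s^2$ and
$\partial=d/d\theta$. The strip $0<\operatorname{Re}\theta<\pi/2$
corresponds to $\CC\setminus((-\infty,0]\cup[1,\infty))$, and
$u\to\infty$ in its two ends. Let $\cO_0,\cO_1,\cO_\infty$ be the
spaces of germs of $\CC^N$-valued functions of $u$ holomorphic at
$0,1,\infty$.

A \emph{frame} of $W$ is a matrix function $T$ with
$T^*T=\const\cdot W\sin2\theta$ on $(0,\pi/2)$ which continues to an
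invertible multivalued holomorphic function of
$u\in\CC\setminus\{0,1\}$. Thus $\langle F,G\rangle$ is proportional to
$\int(TG)^*TF\,d\theta$. For an operator $S$ we write
$\tilde S=TST^{-1}$ and express it in terms of $\partial$. If $S$ is
symmetric on $\cP$, then by polynomial approximation it is symmetric on
all smooth functions on $[0,1]$. In particular $\tilde S$ is formally
self adjoint.

We say that $T$ has \emph{exponents} $(\ba,\bb,\nu)$ if these are
Hermitian matrices and
\begin{equation}\label{exp}
T=s^{\bb+1/2}G_0(u),\qquad T=c^{\ba+1/2}G_1(u),\qquad
T=u^{\nu/2}G_\infty(u)
\end{equation}
near $\theta=0$, near $\theta=\pi/2$, and in the ends of the strip,
with $G_x$ holomorphic and invertible at $u=x$. The factor $G_\infty$
may depend on the end, and we use the upper one. A multivalued
holomorphic function on $\CC\setminus\{0,1\}$ whose principal branch is
holomorphic at $0$ and $1$ is entire. Hence such a vector function $H$
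equals $TF$, with $F$ a polynomial of degree at most $w$, if and only if
\begin{equation}\label{local}
H\in s^{\bb+1/2}\cO_0,\qquad H\in c^{\ba+1/2}\cO_1,\qquad
H\in u^{w+\nu/2}\cO_\infty .
\end{equation}
The same remark applied to $\det T$ gives
\begin{equation}\label{trace}
\tr\nu=\tr\ba+\tr\bb+N .
\end{equation}

A matrix $M$ has \emph{$\bb$-degree $m$} if its block between the
eigenvalues $b,b'$ of $\bb$ vanishes unless
$b-b'\in\{-m,-m+2,\dots,m\}$. We define the $\ba$-degree and the
$\nu$-degree in the same way. In these three cases $s^mM$, $c^mM$ and
$u^{-m/2}M$ preserve the respective spaces in \eqref{local}. We call a
matrix \emph{simple} if its eigenvalues are distinct, and \emph{Jacobi}
if it is Hermitian and tridiagonal with no zero next to the diagonal.

\begin{lem}\label{decay}
Let $T$ be a frame satisfying the third condition in \eqref{exp}, with
$\nu=\diag(\nu_0,\dots,\nu_\ell)$, $\nu_0\le\dots\le\nu_\ell$, and let
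$S\in\DW$. Then the coefficients of the entry $\tilde S_{ij}$ are
$O(|u|^{-|\nu_i-\nu_j|/2})$ in both ends. The matrix $\Gamma_w(S)$
defined by
$$G_\infty SG_\infty^{-1}(u^wv)=u^w\bigl(\Gamma_w(S)v+O(1/u)\bigr)$$
has $\Gamma_w(S)_{ij}=0$ for $\nu_i>\nu_j$. If $\nu$ is simple, then
$\DW$ is commutative.
\end{lem}

\begin{proof}
We may assume that $S$ is symmetric. Since $\deg F_i\le i$, the
coefficients of $S$ with respect to $\partial$ are holomorphic at
$u=\infty$. So those of $\tilde S_{ij}$, and their derivatives, are
$O(|u|^{(\nu_i-\nu_j)/2})$. Formal self adjointness exchanges $i$ with
$j$ and $\theta$ with $\bar\theta$. This gives the estimate, and hence
the shape of $\Gamma_w(S)$.

The representation $\Gamma_w$ is equivalent to the action of $\DW$ on
$\cP_w$. If $\nu$ is simple and $S,S'$ are symmetric, then
$\Gamma_w([S,S'])$ is strictly triangular. Thus $[S,S']$ is nilpotent
and skew symmetric on each $\cP_w$, and it vanishes.
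\end{proof}

\subsection{The normal form}
The \emph{graph} of a matrix function has vertices $0,\dots,\ell$ and
an edge for each off-diagonal entry that is not identically zero.

\begin{prop}\label{form}
Let $W$ be irreducible, let $D$ be a symmetric hypergeometric operator,
and let $E$ be a regular symmetric second order operator commuting with
$D$. There is a frame $T$ with exponents $(\ba,\bb,\nu)$, where
$\ba,\bb>-1$ and $\nu$ is diagonal, nondecreasing and similar to $U-1$,
such that
$$4\tilde D=\partial^2-Q,\qquad
4\tilde E=J\partial^2+E_1\partial+E_0,$$
with $J=\diag(J_j)$ constant, real and simple. Moreover:
\begin{enumerate}
\item $T$ is $\diag(s^{p_j}c^{q_j})$ times a rational function of $u$.
The $p_j,q_j$ are real, $p_i-p_j$ and $q_i-q_j$ are integers, and
$\nu_j\equiv p_j+q_j \pmod 2$. The matrices
$\sigma_0=\diag((-1)^{p_j-p_0})$ and $\sigma_1=\diag((-1)^{q_j-q_0})$
are scalar multiples of $e^{i\pi\bb}$ and $e^{i\pi\ba}$.
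\item The graph of $Q$ is connected, and
\begin{equation}\label{Q}
Q=\frac A{s^2}+\frac B{c^2}+\frac{c}{s^2}X+\frac{s}{c^2}Y+K
\end{equation}
with constant Hermitian matrices, $K$ being diagonal. The matrices
$A,B$ commute with $\sigma_0,\sigma_1$. The matrix $X$ commutes with
$\sigma_0$ and anticommutes with $\sigma_1$, and $Y$ does the opposite.
\item $A+X=\bb^2-\frac14$ and $B+Y=\ba^2-\frac14$. The matrices
$B+K-X/2$, $B-X/8$, $X$, $J$ have $\bb$-degrees $0,2,4,2$, and $X,J$
have $\ba$-degrees $1,2$.
\item Suppose that $\nu$ is simple. Then $A+B$ is diagonal, $X,Y,A$
have $\nu$-degrees $1,1,2$, $[X,Y]=0$, and $[J,X]$ has $\ba$-degree
$1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The frame.} We have $4D=\partial^2+2\cA\partial-4V$ with
$$\cA=(C-\tfrac12)\cot\theta-(U-C-\tfrac12)\tan\theta .$$
By symmetry, $W_1=W\sin2\theta$ satisfies $W_1'=W_1\cA+\cA^*W_1$. Hence
a solution of $T'=T\cA$ with $T^*T=W_1$ at one point is a frame. For it
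$4\tilde D=\partial^2-Q$, where $Q=T(\cA'+\cA^2+4V)T^{-1}$ is
Hermitian. The terms of orders $3,2,1$ in $[\tilde D,\tilde E]=0$ give
\begin{equation}\label{commeq}
J'=0,\qquad 2E_1'=[Q,J],\qquad 2E_0'=[Q,E_1]-2JQ'-E_1''.
\end{equation}
The leading coefficient of $E$ is $u(1-u)T^{-1}JT$. So the Hermitian
matrix $J$ is simple, and we make it diagonal by multiplying $T$ on the
left by a unitary matrix. Since $T^{-1}JT$ is single valued, the
monodromy of $T$ is diagonal. The system for $T$ is Fuchsian in $u$,
and therefore $T$ is $\diag(s^{p_j}c^{q_j})$ times a rational function.

\emph{The endpoints.} At a Fuchsian singularity with diagonalizable
monodromy, the Poincar\'e--Dulac--Levelt normal form is a diagonal
Euler system \cite[\S16]{IY}. Thus $T=s^{\bb+1/2}G_0$ with $\bb$
diagonalizable. The eigenspaces of the monodromy are coordinate
subspaces. In each of them the eigenvalues of $\bb$ are congruent
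modulo $2$, and $s^{\bb+1/2}\cO_0$ depends only on the increasing flag
which they define. Splitting these flags orthogonally, we may take
$\bb$ normal. Its eigenvalues have real part greater than $-1$, because
$W$ is integrable. Also $\bb=G_0(0)(C-1)G_0(0)^{-1}$, so that
$$Q=s^{\bb}\Bigl(\frac{\bb^2-1/4}{u}+\text{holomorphic in }u\Bigr)
s^{-\bb}.$$
As $Q$ is Hermitian, $b^2$ is real for each eigenvalue $b$. Suppose that
$\bb v=itv$ with $t$ real. Take a smooth $F$ which vanishes near $u=1$
and has $TF=s^{it+1/2}v$ near $u=0$. By Green's formula,
$\langle DF,F\rangle-\langle F,DF\rangle$ is a nonzero multiple of
$t|v|^2$, so $t=0$. Hence $\bb$ is Hermitian. Comparing each block of
$Q$ with its adjoint, we now obtain
\begin{equation}\label{expand}
Q=\frac{\bb^2-1/4}{s^2}+\sum_{m\ge0}s^mQ_m,\qquad
Q_m\text{ of $\bb$-degree }m .
\end{equation}
Since $uT^{-1}JT$ is holomorphic at $0$, the matrix $J$ has
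$\bb$-degree $2$. The same statements hold at $u=1$, with $\ba$ and $c$.

\emph{Infinity.} The function $T^{-1}JT$ is holomorphic at $\infty$,
with simple spectrum. So it equals $G^{-1}JG$ with $G$ holomorphic and
invertible there. Then $TG^{-1}$ is diagonal, with logarithmic
derivative $O(1/u)$ in $u$. This gives $T=u^{\nu/2}G_\infty$ with $\nu$
diagonal and $\nu_j\equiv p_j+q_j$. The residue of the system at
$\infty$ shows that $\nu$ is similar to $U-1$. We order the coordinates
so that $\nu$ is nondecreasing.

\emph{Connectedness.} Let $\Pi$ be a coordinate projection commuting
with $Q$. It commutes with $\bb^2$ and $e^{i\pi\bb}$. Distinct numbers
greater than $-1$ and congruent modulo $2$ have distinct squares, so
$\Pi$ commutes with $\bb$. It also commutes with $\ba$ and $\nu$. Hence
$T^{-1}\Pi T$ is entire and bounded, so it is a constant projection,
symmetric for $W$. By irreducibility $\Pi$ is $0$ or $I$. Thus the
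graph of $Q$ is connected, and (1) follows from \eqref{expand}.

\emph{The potential.} Each entry of $Q$ is a rational function of $u$
times $1$, $c$, $s$ or $sc$, according to the parities of $p_i-p_j$ and
$q_i-q_j$. It is bounded at infinity by Lemma \ref{decay}. At each
endpoint, by \eqref{expand}, an even entry has at most a double pole in
$\theta$ and an odd entry vanishes. This leaves only the terms in
\eqref{Q}. Since $E_1$ is bounded in the ends, \eqref{commeq} gives
$[K,J]=0$. This proves (2).

In \eqref{expand} we have $Q_0=B+K-X/2$, $Q_2=B-X/8$ and $Q_4=B-X/16$.
In the expansion at $\pi/2$ the coefficient of $c$ is $X$. This proves
(3).

\emph{Proof of \textup{(4)}.} By \eqref{commeq},
$$E_1=\tfrac12\bigl[-A\cot\theta+B\tan\theta-X/s+Y/c,\;J\bigr]+\const .$$
By Lemma \ref{decay} the off-diagonal entries of $E_1$ and $E_0$ tend
to zero in both ends, where $\tan\theta$ and $-\cot\theta$ tend to
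$\pm i$. So $A+B$ and the constant are diagonal. The $\nu$-degrees
follow from Lemma \ref{decay} applied to $D$, since $c/s^2$ and $s/c^2$
are of exact order $|u|^{-1/2}$, and $s^{-2}-c^{-2}$ is of exact order
$|u|^{-1}$.

The part of $4E_0'$ which anticommutes with both $\sigma_0$ and
$\sigma_1$ is
$$[X,[Y,J]]\,s^{-2}-[Y,[X,J]]\,c^{-2}.$$
Its integral along the line $\operatorname{Re}\theta=\pi/4$ must vanish,
while $s^{-2}$ and $c^{-2}$ both have integral $2i$. So $[[X,Y],J]=0$.
As $[X,Y]$ has zero diagonal, $[X,Y]=0$.

Finally, the coefficient of $d/du$ in
$c^{-\ba-1/2}\tilde Ec^{\ba+1/2}$ is holomorphic at $u=1$. Its block
between eigenvalues $a,a'$ with $a-a'$ odd is
$\frac14c^{a'-a}\sin2\theta\,(E_1)_{aa'}$. So for $a-a'\ge3$ the block
$(E_1)_{aa'}=[J,X]_{aa'}/2s$ vanishes at $\pi/2$. Since $[J,X]$ is skew
Hermitian, it has $\ba$-degree $1$.
\end{proof}

\section{The algebra of differential operators}\label{algebra}

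In this section $W,D,E$ and $T$ are as in Proposition \ref{form}, and
$e_0,\dots,e_\ell$ is the canonical basis. After a congruence of $W$ we
may assume that $G_\infty(\infty)=I$. The diagonal blocks of the block
triangular matrix $\Gamma_w(D)$ are diagonal, with entries
\begin{equation}\label{lambda}
\lambda_j(w)=-\tfrac14\bigl((2w+\nu_j)^2+K_{jj}\bigr),
\end{equation}
and $\Gamma_w(E)=-w^2J+O(w)$. So for large $w$ the space $\cP_w$ has an
orthogonal basis of joint eigenvectors $P_w^j$ whose leading
coefficients tend to $e_j$. Their joint eigenvalues
$z_j(w)=(\lambda_j(w),\mu_j(w))$ satisfy $\mu_j(w)/\lambda_j(w)\to J_j$.

\begin{prop}\label{comm}
The algebra $\DW$ is commutative if and only if $\nu$ is simple.
\end{prop}

\begin{proof}
One direction is in Lemma \ref{decay}. Suppose that $\nu_i=\nu_j$ with
$i\ne j$. Let $M$ be the matrix unit sending $e_j$ to $e_i$. The weight
is a scalar function times a rational one. So there is a monic scalar
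polynomial $q$, of degree $n$ say, such that $S_0=qM$ has a polynomial
adjoint $W^{-1}S_0^*W$. Then $S_0$ is \emph{banded}, that is,
$S_0\cP_w\perp\cP_{w+d}$ when $|d|$ exceeds a fixed bound.

The leading coefficients show that, for large $w$, both $S_0P_w^j$ and
$u^nP_w^i$ have a nonzero component along $P_{w+n}^i$. For bounded $d$
and large $w$ the points $z_k(w+d)$ are distinct. By interpolation,
some monomial $f(x,y)$ of bounded degree satisfies
$\langle f(D,E)S_0P_w^j,u^nP_w^i\rangle\ne0$. One monomial works for
infinitely many $w$. So $S=u^nf(D,E)S_0$ is a banded differential
operator with $\langle SP_w^j,P_w^i\rangle\ne0$ for infinitely many $w$.

For a polynomial $g=\sum_kf_k(x,y)g_k(x',y')$ put
$S_g=\sum_kf_k(D,E)\,S\,g_k(D,E)$. This multiplies the matrix entry of
$S$ between two joint eigenvectors by the value of $g$ at their
eigenvalues. We choose $g$ as follows. As $w$ ranges over $\CC$, the
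joint eigenvalues of the diagonal blocks of $\Gamma_w(D),\Gamma_w(E)$
with $\nu\ne\nu_i$ lie on a curve $h=0$ whose asymptotic slopes are the
$J_k$ with $\nu_k\ne\nu_i$. (If there are no such blocks, take $h=1$.)
So $h$ does not vanish at $z_i(w)$ or $z_j(w)$ for large $w$. If
$\nu_k=\nu_l=\nu_i$ and $d\ne0$, the points
$(x,x')=(\lambda_k(w+d),\lambda_l(w))$ lie on a parabola which meets
each line $x-x'=\const$ only once. On the other hand,
$\lambda_i(w)-\lambda_j(w)$ is constant.

Let $g$ be the product of $h(x,y)h(x',y')$ and the equations of these
parabolas, for all $d\neq0$ within the band of $S$. Then $S_g$ preserves
every $\cP_w$, so $S_g\in\DW$. We still have
$\langle S_gP_w^j,P_w^i\rangle\ne0$ for some large $w$, and therefore
$S_g$ does not commute with $E$.
\end{proof}

From now on $\nu$ is simple, and we put $m_j=\nu_j-\nu_0$. These are
integers, by Proposition \ref{form}(1). We let $\mu_j(w)$ be the
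diagonal entries of $\Gamma_w(E)$ for all $w$. The diagonal of $E_1$ is
constant and odd in $\theta$, hence zero. Therefore
\begin{equation}\label{lines}
\mu_j(w)=J_j\lambda_j(w)+d_j
\end{equation}
with real constants $d_j$.

The next proposition is the global input of the classification. It
would be immediate if the joint eigenvalues were never repeated, and
the proof is arranged to avoid that assumption.

\begin{prop}\label{lowest}
There is a polynomial eigenfunction $F\ne0$ of $D$ such that the
components of $H=TF$ satisfy $H_j=O(|u|^{(\nu_0-m_j)/2})$ at infinity.
\end{prop}

\begin{proof}
We identify $F$ with the Laurent series of $G_\infty F$ at infinity.
Let $\Lambda\subset\cO_\infty$ be the space of series $f$ with
$f_j=O(u^{-m_j})$ for all $j$. By Lemma \ref{decay}, the entry $(i,j)$
of $D$ or $E$ lowers the order of growth by at least $\max(0,m_i-m_j)$.
So $D$ and $E$ preserve every $u^w\Lambda$, and they are triangular on
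the monomials $u^we_j$, with diagonal entries $z_j(w)$. The space
$\cP\cap\Lambda$ is finite dimensional and invariant under $D$. It is
enough to show that it is not zero.

Choose $n$ so that, for $w\ge n$, each point $z_j(w)$ lies on only one
of the lines \eqref{lines}. No monomial $u^ke_0$ survives in
$u^w\cO_\infty/u^w\Lambda$, so $z_0(w)$ is not a joint eigenvalue in
this quotient. Hence
\begin{equation}\label{large}
P_w^0\in u^w\Lambda\qquad(w\ge n).
\end{equation}

In the three term recurrence, the components $\cP_k\to\cP_{k+1}$ and
$\cP_{k+1}\to\cP_k$ of multiplication by $u$ are bijective. It follows
that for every $w\ge0$ the polynomials
\begin{equation}\label{basis}
u^rP^j_{w+n},\quad u^rP^j_{w+n+1}\qquad(0\le r\le n,\ 0\le j\le\ell)
\end{equation}
form a basis of $\cP_w\oplus\dots\oplus\cP_{w+2n+1}$. By \eqref{large}
they are linearly dependent modulo $u^w\Lambda$ for $w\ge n$. We will
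show that this remains true for $w=0$.

The space $\mathcal Q=u^{n+1}\cO_\infty/u^{-n}\Lambda$ has the basis
$u^ke_i$, $-n-m_i<k\le n+1$. The operators $u^{-w}Du^w$ and
$u^{-w}Eu^w$ act on it by triangular matrices which are polynomial in
$w$, with diagonal entries $z_i(w+k)$. Let $k_0\in\{n,n+1\}$ and
$w\ge0$. We claim that $z_j(w+k_0)$ occurs only once among these
entries. By the choice of $n$, another occurrence would have $i=j$.
By \eqref{lambda} it would then have $2w+k+k_0+\nu_j=0$. But this number
is at least $1+\nu_0$. Moreover $\nu_0>-1$, because a nonzero entry of
the first row of $T$ is $O(|u|^{\nu_0/2})$ and is a polynomial in $u$
times $s^xc^y$ with $x,y>-\frac12$. This proves the claim.

The corresponding joint eigenspace is therefore the line spanned by the
class of $u^{-w}P^j_{w+k_0}$. It is the kernel of a polynomial matrix
in $w$ of corank one at every integer $w\ge0$. So at all these integers
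it is spanned by the value of one polynomial vector in $w$ without
zeros. Multiplication by $u^r$, $0\le r\le n$, maps $u^{-n}\Lambda$ into
$\Lambda$. Hence the dependence of \eqref{basis} modulo $u^w\Lambda$ is
expressed by polynomial equations in $w$. They hold for all large $w$,
and so for $w=0$. This gives $\cP\cap\Lambda\ne0$.
\end{proof}

\begin{prop}\label{generate}
Suppose that $\nu$ is simple, that $\bb$ has the eigenvalues
$\beta,\beta+2,\dots,\beta+2\ell$, and that $J$ is Jacobi in the
corresponding eigenbasis. Then condition \textup{(c)} of Theorem
\ref{main} holds, and the operators of order at most two in $\DW$ are
spanned by $I,D,E$.
\end{prop}

\begin{proof}
Let $S\in\DW$ have order $m$. By Lemma \ref{decay} it commutes with $D$
and $E$. The first fact makes the leading coefficient of $\tilde S$
constant, and the second makes it equal to $f(J)$ with $\deg f\le\ell$.
The leading coefficient of $S$ is then
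$(4u(1-u))^{m/2}T^{-1}f(J)T$. Since $J$ is Jacobi in the eigenbasis of
$\bb$, the rational function $T^{-1}f(J)T$ has a pole of order exactly
$\deg f$ at $u=0$. So $m=2n$ is even and $\deg f\le n$. Subtracting a
combination of the operators $E^iD^{n-i}$ lowers the order of $S$. By
induction, $S$ is a polynomial of degree at most $n$ in $D$ and $E$.

The relations are found as in \cite{GI,PR}. The operators $D$ and $E$
are simultaneously diagonalizable on $\cP$, so $g(D,E)=0$ if and only
if $g$ vanishes at all points $z_j(w)$, $w\ge0$. These points are
Zariski dense in the union of the lines \eqref{lines}.
\end{proof}

\section{The operators $D$ and $E$ for types II and III}\label{exist}

\subsection{A criterion for symmetry}
We obtain $E$ from a first order operator with values in $\CC^\ell$.
Degrees of a rectangular matrix are taken with respect to the exponents
on its source and on its target.

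\begin{lem}\label{criterion}
Let $T$ be a frame with exponents $(\ba,\bb,\nu)$, where $\ba,\bb>-1$.
Let $B=\ba^2-\frac14$ and $A+X=\bb^2-\frac14$, with $A,X$ Hermitian,
and suppose that $A+B$, $X$, $A$ have $\nu$-degrees $0,1,2$.
\begin{enumerate}
\item Let $K$ be Hermitian and commute with $\nu$. Suppose that
$A+K$, $X$, $A$ have $\ba$-degrees $0,1,2$, and that $B+K-X/2$,
$B-X/8$, $X$ have $\bb$-degrees $0,2,4$. Define $Q$ by \eqref{Q} with
$Y=0$. Then $D=\frac14T^{-1}(\partial^2-Q)T$ is a symmetric
hypergeometric operator.
\item Let $\hat\ba,\hat\bb,\hat\nu,\hat A,\hat B,\hat X$ be Hermitian
matrices of size $\ell$ which satisfy the inequalities, equations and
degree conditions stated before \textup{(1)}. For
$M:\CC^N\to\CC^\ell$ put $M_A=\hat AM-MA$, and define $M_B,M_X$
likewise. Suppose that $M$ has $\nu$-degree $0$, that $M,M_A,M_X$ have
$\ba$-degrees $1,1,0$, and that $M$, $M_B-M_X/2$, $M_X$ have
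$\bb$-degrees $1,1,3$. Let
$$R=M\partial-\tfrac12\bigl(M_A\cot\theta-M_B\tan\theta+M_X/s\bigr)$$
and let $R^\dagger$ be its formal adjoint. Then
$E=-\frac14T^{-1}R^\dagger RT$ is a symmetric element of $\DW$, with
leading coefficient $u(1-u)T^{-1}M^*MT$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\tilde S$ preserves the spaces \eqref{local}, then $S$ acts on
$\cP$ without raising degrees, so its coefficients are polynomials with
$\deg F_i\le i$.

(1) The hypotheses give \eqref{expand} and its analogue at $\pi/2$.
The operator $\partial^2-(\bb^2-\frac14)s^{-2}$ preserves
$s^{\bb+1/2}\cO_0$, and similarly at $\pi/2$. At infinity we write
$$Q=K+(A+B)c^{-2}+A(s^{-2}-c^{-2})+Xcs^{-2}.$$
So all three spaces are preserved. For $H,H_1\in s^{\bb+1/2}\cO_0$, the
boundary term $H_1^*H'-H_1'^*H$ is a sum of terms $O(s^{2b+2})$ with
$b>-1$, and it vanishes at $0$. The same holds at $\pi/2$.

(2) Near $0$ we write
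$$R=M\partial-\tfrac12(\hat\bb^2M-M\bb^2)\cot\theta
+\tfrac12M_B\tan\theta-\tfrac12M_X\tan\tfrac\theta2 .$$
On the block from $b$ to $b+1$, the first two terms are
$M(\partial-(b+\frac12)\cot\theta)$, which raises the order of
$s^{b+1/2}f(u)$ by one. On the block from $b$ to $b-1$ they lower it by
at most one. The remaining terms are $\frac s2(M_B-M_X/2)$ plus higher
odd powers of $s$ with coefficients of $\bb$-degree $3$. So $R$ maps
the first space in \eqref{local} into the corresponding space for
$\hat\bb$. The argument at $\pi/2$ is the same, with
$M_B=\hat\ba^2M-M\ba^2$. At infinity,
$$R=M\partial+\tfrac12(M_A+M_B)\tan\theta-\frac{M_X}{2s}
-\frac{M_A}{2sc},$$
and the four matrices have $\nu$-degrees $0,0,1,2$.

The operator $-R^\dagger$ is built from $M^*$ as $R$ is built from $M$,
so it maps these spaces back. The boundary terms for $R$ at $0$ are
$O(s^{b+\hat b+1})$ with $|b-\hat b|=1$ and $b,\hat b>-1$. They vanish,
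and so do those at $\pi/2$. Hence $E$ is symmetric.
\end{proof}

\subsection{The weights of type II}\label{secII}
We recall from \cite[\S9.5]{KLS} that the orthogonal polynomials for
$\rho_{a,k}$ are the eigenfunctions of
\begin{align*}
\cH_{a,k}f(r)={}&(\ell-r)(r+a)\bigl(f(r)-f(r+1)\bigr)\\
&+r(\ell-r+k)\bigl(f(r)-f(r-1)\bigr),
\end{align*}
with eigenvalues $i(i+a+k-1)$. The difference operator
$\delta f(r)=f(r+1)-f(r)$ maps them to multiples of those with
parameters $(\ell-1,a+1,k+1)$.

We identify $\CC^N$ with the functions on $\{0,\dots,\ell\}$, with the
inner product given by $\rho$. Let $\Omega$ and $\iota$ be
multiplication by $2r-\ell$ and by $(-1)^r$, and let
$\gamma=\beta+\ell$. Define
$$\ba h_i=(\alpha+i)h_i,\qquad\bb=\gamma+\Omega,\qquad
\nu=\gamma+1+\iota\ba\iota,$$
$$T=s^{\gamma+1/2}\,(\tan\tfrac\theta2)^{\Omega}\,c^{\ba+1/2}.$$
The vectors $Th_i$ are the columns of a frame of the weight of type II.
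Since $\rho$ is symmetric, $\Omega=\Omega_++\Omega_-$ with
$\Omega_\pm h_i\in\CC h_{i\pm1}$. Thus $\Omega$ has $\ba$-degree $1$.
It commutes with $\iota$, so it also has $\nu$-degree $1$.

We check \eqref{exp}. Near $0$ we use $\tan\frac\theta2=s/(1+c)$. Near
$\pi/2$ we use $\tan\frac\theta2=e^{-\artanh c}$, which gives
$$T=s^{\gamma+1/2}c^{\ba+1/2}
\exp\bigl(-(\Omega_+/c+c\,\Omega_-)\artanh c\bigr).$$
The last factor is holomorphic in $c^2$. In the ends,
$\tan\frac\theta2=\pm ie^{-\artanh(1/c)}$. So the same formula holds
there with $\artanh(1/c)$ in place of $\artanh c$, and with an extra
factor $\const\cdot\iota$ on the left. The last factor is then
holomorphic in $c^{-2}$.

Put $A=\gamma^2+\Omega^2-\frac14$, $X=2\gamma\Omega$ and $K=-A-B$. We
have $\ba^2-\alpha^2=\cH:=\cH_{\alpha+1/2,\alpha+1/2}$, so $B$ has
$\bb$-degree $2$. Also
$\cH+\iota\cH\iota=\ell^2+(2\alpha+1)\ell-\Omega^2$, whence
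\begin{equation}\label{AB}
A+B=\gamma^2-\tfrac12+2\alpha^2+\ell^2+(2\alpha+1)\ell
-\iota\ba^2\iota .
\end{equation}
All hypotheses of Lemma \ref{criterion}(1) follow.

For part (2), take as hatted matrices those with parameters
$(\ell-1,\alpha+1,\gamma)$, and let $Mf(r)=f(r)+f(r+1)$. Then $M$ has
$\bb$-degree $1$ and $\delta$ has $\ba$-degree $0$. Moreover
$$M=-\iota\delta\iota=\delta\Omega-\hat\Omega\delta,\qquad
M_X=-2\gamma\delta .$$
So $M$ has $\nu$-degree $0$ and $\ba$-degree $1$, and \eqref{AB} gives
$M_A+M_B=2\alpha M$. Since $A$ commutes with $\bb$ and $B$ commutes
with $\ba$, both $M_A$ and $M_B$ have $\ba$-degree $1$ and $\bb$-degree
$1$. Thus the lemma applies. We normalize the hatted Hahn weight as
$\rho(r)(\ell-r)(r+\alpha+\frac12)$. Then $\delta^*\delta=\cH$, so
$J=M^*M=\iota\cH\iota$ has the distinct eigenvalues $J_j=j(j+2\alpha)$.
Hence $E$ is regular.

\begin{remark*}
The following explicit formulas are not needed in the proofs. Carrying
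out the conjugation by $T$, and adding a constant to $D$, one finds in
the basis $\{h_i\}$
$$C=\gamma+1+\Omega,\qquad U=\gamma+2+\ba+\Omega_-,$$
$$V=\tfrac12(\ba-\alpha)(\ba+\alpha+\gamma+1)+\Omega_-\ba .$$
In the ends $R$ tends to $M(\partial\pm i\alpha)$. So the eigenvalues
of $D$ and $E$ on the orthogonal polynomials are
\begin{align*}
\lambda_j(w)&=-w(w+\alpha+\gamma+j+1)-\tfrac12j(j+2\alpha+\gamma+1),\\
\mu_j(w)&=-\tfrac14j(j+2\alpha)(2w+\gamma+j+1)(2w+2\alpha+\gamma+j+1).
\end{align*}
The lines are
$y=J_j\bigl(x+\frac14J_j-\frac14(\gamma+1)(\gamma+2\alpha+1)\bigr)$.
They are tangent to a common parabola.
\end{remark*}

\subsection{The weights of type III}\label{secIII}
Here $\xi,\eta,\zeta$ denotes the canonical basis of $\CC^3$. Put
$a=\alpha+1$, $\gamma=\beta+2$ and $q=-\sqrt{\gamma^2-p^2}$. Let
$\Sigma$ be $\left(\begin{smallmatrix}p&q\\q&-p\end{smallmatrix}\right)$
on the plane $\langle\xi,\eta\rangle$ and zero on $\zeta$. Let
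$\bb=\gamma+2\Sigma/\gamma$, and define $\ba$ and $\nu$ by the last two
rows of the following table.
$$\begin{array}{c|c|c}
&\text{eigenvalues}&\text{eigenvectors}\\ \hline
\bb&\beta,\ \beta+2,\ \beta+4&
\xi+\sqrt\tau\,\eta,\quad\zeta,\quad\sqrt\tau\,\xi-\eta\\
\ba&\alpha,\ \alpha+1,\ \alpha+2&
\xi+\sqrt\kappa\,\zeta,\quad\eta,\quad\sqrt\kappa\,\xi-\zeta\\
\nu&a+\gamma,\ a+\gamma+1,\ a+\gamma+2&
\xi-\sqrt\kappa\,\zeta,\quad\eta,\quad\sqrt\kappa\,\xi+\zeta
\end{array}$$
A frame of the weight of type III is
$$T=s^{\beta+1/2}c^{\alpha+1/2}\diag(1,\sqrt\tau\,c,\sqrt\kappa)\,\Phi .$$
Each column $(f,g,h)$ of $\Phi$ satisfies $h(0)=0$, $f-cg=O(u^2)$ and
$f(1)=h(1)$. Also $f$ and $h$ have degree at most two, while $g$ and
$f-\kappa h$ have degree at most one. So the columns of $T$ satisfy
\eqref{local} with $w=0$. Since $\det\Phi=(\kappa+1)u^3(1-u)$, the
three factors in \eqref{exp} are invertible.

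Let $A=\gamma^2-\frac14+\diag(4+4p,4-4p,0)$, let $X$ be the
off-diagonal part of $4\Sigma$, and let $K=2p\diag(1,-1,1)-A-B$. On
$\langle\xi,\zeta\rangle$ we have
$$\ba^2=(a+1)^2-(2a+1+p)
\begin{pmatrix}1&\sqrt\kappa\\\sqrt\kappa&\kappa\end{pmatrix}.$$
Since $(2a+1+p)(1-\kappa)=2+2p$, the vector $\xi-\sqrt\kappa\,\zeta$ is
an eigenvector of $A+B$. So $A+B$ commutes with $\nu$. The compression
of $B-X/8$ to $\langle\xi,\eta\rangle$ is $\const-\Sigma/2$, so $B-X/8$
has $\bb$-degree $2$. The matrix $B+K-X/2$ preserves that plane and
equals $\const-2\Sigma$ on it, so it commutes with $\bb$. The other
hypotheses of Lemma \ref{criterion}(1) can be read from the table.

For part (2), take on $\langle\xi,\eta\rangle$ the matrices
$$\hat\bb=\gamma+\Sigma/\gamma,\quad\hat\ba=\diag(a,a+1),\quad
\hat\nu=a+\gamma+\diag(2,1),\quad\hat X=X/2,$$
so that $\hat A$ and $\hat B$ are diagonal. Let $M\xi=\xi$,
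$M\eta=\eta$ and $M\zeta=\xi/\sqrt\kappa$. Then $M$ has $\nu$-degree
$0$ and $\bb$-degree $1$, and $M,M_A$ have $\ba$-degree $1$. We compute
$$M_X\xi=-2q\eta,\qquad M_X\eta=-2q\xi,\qquad
M_X\zeta=2q\eta/\sqrt\kappa,$$
$$M_B\xi=(2a+1+2p)\xi,\qquad M_B\eta=(2a+1)\eta .$$
Thus $M_X$ kills $\xi+\sqrt\kappa\,\zeta$ and has $\ba$-degree $0$.
Every matrix has $\bb$-degree $3$ here. On $\langle\xi,\eta\rangle$ we
have $M_B-M_X/2=2a+1+p+\Sigma$, so this matrix has $\bb$-degree $1$.
The lemma applies, and $E$ is regular because $J=M^*M$ has the
eigenvalues $0,1,1+1/\kappa$.

\begin{prop}\label{existence}
A weight of type I, II or III is irreducible, has a symmetric
hypergeometric operator, and satisfies condition \textup{(a)} of
Theorem \ref{main}.
\end{prop}

\begin{proof}
The operators are given by Theorem \ref{old} and by the constructions
above. For type I the frame
\begin{equation}\label{frameI}
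T_{ri}=\rho_{\beta+1-k,k}(r)^{1/2}\,s^{\beta+1/2}
c^{\alpha+\ell-r+1/2}\binom riu^i
\end{equation}
has the form $u^{\nu/2}G_\infty$ with $\nu_r=\alpha+\beta+\ell+1+r$. So
$\nu$ is simple in all three cases, and $\DW$ is commutative by Lemma
\ref{decay}.

A constant symmetric projection $\Pi$ lies in $\DW$, so it commutes
with $D$ and $E$. For type I it then commutes with $U$ and $C$, and it
is scalar. For types II and III, $\tilde\Pi$ is constant and commutes
with $J$ and $X$. As $X$ is Jacobi in the eigenbasis of $J$, it is
again scalar.
\end{proof}

\section{The classification}\label{class}

In this section $W,D,E,T$ are as in Proposition \ref{form}, with $\nu$
simple, and $H$ is the eigenfunction of Proposition \ref{lowest}. Let
$\alpha$ and $\beta$ be the least eigenvalues of $\ba$ and $\bb$, and
let $\bar a$ and $\bar b$ be their mean eigenvalues. Each component of
$H$ is a polynomial in $u$ times $s^xc^y$, with $x\ge\beta+\frac12$ and
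$y\ge\alpha+\frac12$. Hence
\begin{equation}\label{ineq}
H_j\ne0\quad\Longrightarrow\quad\alpha+\beta+1\le\nu_0-m_j .
\end{equation}
The left side can be increased by $2$ if $H_j$ has a zero in $0<u<1$.

\subsection{Two lemmas}
By Proposition \ref{form}(3), $B+K-X/2$ commutes with $A+X$. We
separate the parts of this relation that commute and anticommute with
$\sigma_1$. With the diagonal matrix $\Delta=A+B+K$ and with
$\cN=\Delta-A/2$, the result is
\begin{equation}\label{rel}
[\Delta,A]=0,\qquad[\cN,X]=0 .
\end{equation}

\begin{lem}\label{shape}
After a reflection of $W$ if necessary, we have $Y=0$, $m_j=j$ and
$\sigma_1=\diag((-1)^j)$, and one of the following holds.
\begin{enumerate}
\item[(i)] $X$ is Jacobi, and $A,B$ are diagonal.
\item[(ii)] $\ell\ge2$, all $A_{j,j+2}$ are nonzero,
$X_{\ell-1,\ell}\ne0$, and $\dim\ker X\le1$.
\end{enumerate}
The distinct eigenvalues of $\bb$ are $\beta,\beta+2,\dots$ without
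gaps, and $J$ has a nonzero block between any two consecutive ones.
\end{lem}

\begin{proof}
Suppose first that $Y=0$. Then the graph of $A+X$ is that of $Q$, so
$J$ and $\bb$ have no proper common invariant subspace. As $J$ has
$\bb$-degree $2$, this gives the last assertion.

If $X=Y=0$, then $m_j=2j$ and $A,B$ are Jacobi. So $\ba$ and $\bb$ are
simple, and by the same argument both spectra have step $2$. Now
\eqref{trace} gives $\nu_0=\alpha+\beta+\ell+1$. Since $Q$ is
tridiagonal with a connected graph, the eigenvalue equation forces
$H_\ell\ne0$. This contradicts \eqref{ineq}. The reflection exchanges
$X$ and $Y$, so we may assume that $X\ne0$.

Place the vertex $j$ at the position $m_j$. Edges of $X$ and $Y$ have
length $1$, and edges of $A$ have length $2$. Since $[X,Y]=0$, no
vertex meets both an edge of $X$ and an edge of $Y$. Call the connected
components of the graph of $X$ \emph{strings}. They are intervals, and
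both ends of a string $I$ are cyclic vectors for the Jacobi block $X_I$.

Let a string $I$ with $|I|\ge2$ be joined to another string $I'$ by an
edge of $A$. By \eqref{rel}, the block $\cN_{I'I}=-A_{I'I}/2$ is a
nonzero intertwiner from $X_I$ to $X_{I'}$. Neither it nor its adjoint
can kill a cyclic vector. So each end of either string is at distance
$2$ from a vertex of the other, which forces $|I|=2$ and $|I'|\le2$.
Then $X_I$ is invertible, so $X_{I'}\ne0$. Thus $I$ and $I'$ are
adjacent pairs, joined by both possible edges of $A$.

By connectedness, either there is a single string, or all strings are
pairs joined in this way. In both cases $Y=0$, $m_j=j$ and $\sigma_1$
alternates. The second case satisfies (ii). In the first case $\cN$
commutes with the Jacobi matrix $X$ and is pentadiagonal, so it is a
polynomial of degree at most two in $X$. Therefore the entries
$A_{j,j+2}$ are all zero or all nonzero.
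\end{proof}

We write $\sigma=\sigma_1$. Formula \eqref{trace} now reads
\begin{equation}\label{mean}
\nu_0=\bar a+\bar b+1-\ell/2 .
\end{equation}

\begin{lem}\label{hahn}
Let $v$ be a vector with positive entries, and let $F_i$ be the space
of vectors $fv=(f(r)v_r)_r$ with $\deg f\le i$. Let $M$ be a Hermitian
tridiagonal matrix which preserves each $F_i$ and acts on $F_i/F_{i-1}$
as $i(i+m-1)$. Then $M(fv)=(\cH_{a,k}f)v$, where $a+k=m$ and
$\ell a=m\bar r$. Here $\bar r$ is the mean of $r$ for the weights
$v_r^2$. Moreover
\begin{equation}\label{balance}
v_r^2(\ell-r)(r+a)=v_{r+1}^2(r+1)(\ell-r-1+k).
\end{equation}
\end{lem}

\begin{proof}
The eigenvectors of $M$ are obtained by orthogonalizing a real flag, so
$M$ is real. As $Mv=0$, it acts on $f$ as
$$b(r)\bigl(f(r)-f(r+1)\bigr)+d(r)\bigl(f(r)-f(r-1)\bigr),\qquad
b(\ell)=d(0)=0 .$$
Taking $f=r$ gives $d-b=mr+\const$. Taking $f=r^2$ shows that
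$b+d+2r^2$ has degree at most one; for $\ell=1$ this is automatic. So
$b=(\ell-r)(r+a)$ and $d=r(\ell-r+k)$ with $a+k=m$. The symmetry of $M$
is \eqref{balance}, and summing it over $r$ gives $\ell a=m\bar r$.
\end{proof}

\subsection{The case (i)}

\begin{prop}\label{casei}
In case \textup{(i)}, $\bb$ is simple and $W$ is equivalent to a weight
of type I.
\end{prop}

\begin{proof}
The matrix $\bb^2=A+X+\frac14$ is Jacobi, so $\bb$ is simple and
$\bar b=\beta+\ell$. The matrix $\ba$ is a function of $B$ and
$\sigma$, so it is diagonal. Its entries satisfy $|a_r-a_{r+1}|=1$,
because $X$ has $\ba$-degree $1$. As $Q$ is tridiagonal, $H_\ell\ne0$.
Here \eqref{ineq} holds with $a_j$ in place of $\alpha$, and with
\eqref{mean} it gives $\bar a\ge a_\ell+\ell/2$. This forces
$a_r=\alpha+\ell-r$ and $\nu_0=\alpha+\beta+\ell+1$. The bounds of
Proposition \ref{lowest} now leave only
$$H_r=s^{\beta+1/2}c^{\alpha+1/2}(1-u)^{(\ell-r)/2}v_r$$
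with constants $v_r$.

Since $H\in s^{\bb+1/2}\cO_0$, the coefficient of $u^i$ in the vector
$((1-u)^{(\ell-r)/2}v_r)_r$ lies in the sum of the first $i+1$
eigenspaces of $\bb$. In particular $v$ is the lowest eigenvector of
the Jacobi matrix $\bb^2$. So it has no zero entries, and we make them
positive by a change of phases. The coefficient of $u^i$ is $fv$ with
$f$ of degree exactly $i$. Hence the sum of the first $i+1$ eigenspaces
is $F_i$.

We apply Lemma \ref{hahn} to $(\bb^2-\beta^2)/4$, with $m=\beta+1>0$.
As $0<\bar r<\ell$, we get $0<k<\beta+1$, and $v_r^2$ is proportional
to $\rho_{\beta+1-k,k}(r)$. The columns of \eqref{frameI} now satisfy
\eqref{local} with $w=0$. So \eqref{frameI} is $T$ times a constant
matrix.
\end{proof}

\subsection{The case (ii)}

\begin{lem}\label{spectra}
In case \textup{(ii)}, the eigenvalues of $\ba$ are
$\alpha,\alpha+1,\dots,\alpha+\ell$, and $\bb$ is simple.
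\end{lem}

\begin{proof}
The matrix $B$ is Jacobi on each eigenspace of $\sigma$, so $\ba$ is
simple. Suppose that $a$ is an eigenvalue other than the largest, and
that $a+1$ is not an eigenvalue. We label matrix entries by the
eigenvalues of $\ba$. The matrices $B,X,J$ have no proper common
invariant subspace, so $J_{a+2,a}\ne0$. The entries $(a+2,a-1)$ and
$(a+3,a)$ of $[J,X]$, when present, are $J_{a+2,a}X_{a,a-1}$ and
$-X_{a+3,a+2}J_{a+2,a}$. They vanish by Proposition \ref{form}(4). So
$X$ kills the eigenvectors for both $a$ and $a+2$, contrary to
$\dim\ker X\le1$. This proves the first assertion, and \eqref{mean}
becomes $\nu_0=\alpha+\bar b+1$.

If $H_\ell\ne0$, then \eqref{ineq} gives $\bar b\ge\beta+\ell$. If
$H_\ell=0$, then $H_{\ell-1}\ne0$, since $Q$ is pentadiagonal with
nonzero outer diagonals. The last row of the eigenvalue equation reads
$$X_{\ell,\ell-1}\,c^3H_{\ell-1}
+A_{\ell,\ell-2}\cos2\theta\,H_{\ell-2}=0 .$$
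So $H_{\ell-1}$ vanishes at $u=\frac12$, and the sharper form of
\eqref{ineq} gives $\bar b\ge\beta+\ell+1$. But the spectrum of $\bb$
has no gaps, so $\bar b\le\beta+\ell$, with equality only if $\bb$ is
simple.
\end{proof}

\begin{prop}\label{caseii}
In case \textup{(ii)}, $W$ is equivalent to a weight of type II or III.
\end{prop}

\begin{proof}
Let $f_0,\dots,f_\ell$ be orthonormal vectors with
$\bb f_i=(\beta+2i)f_i$. By Lemma \ref{shape}, $J$ is Jacobi in this
basis. By \eqref{rel}, $\Delta=2p\sigma+\const$ for some real $p$, so
\begin{equation}\label{Asigma}
A=4p\sigma-2\cN+\const .
\end{equation}
The matrices $X^2$ and $\cN$ commute with $\sigma$, with $X$ and with
each other. If $f$ is a joint eigenvector of $\sigma,X^2,\cN$, then
$\langle f,Xf\rangle$ is invariant under $\sigma,X,\cN$. Hence $\CC^N$
is an orthogonal sum of such invariant \emph{blocks}, of dimension at
most two, on which $\cN$ is scalar. They are invariant under the simple
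matrix $A+X$, so each is spanned by some of the $f_i$. Thus, in the
basis $\{f_i\}$, each row of $\sigma$ has at most one nonzero
off-diagonal entry.

On the other hand, $\sigma$ is a polynomial in $J$ of some degree $d$,
with $1\le d\le\ell$. So all its entries $\sigma_{i,i+d}$ are nonzero,
and therefore $2d>\ell$. If $d\ge3$, the entry $(d-1,0)$ of
$\sigma J=J\sigma$ reads
$\sigma_{d-1,1}J_{10}=J_{d-1,d}\,\sigma_{d0}\ne0$. Then row $1$ cannot
also have the entry $\sigma_{1,d+1}$, so $d=\ell$. We are left with
$d=\ell\ge3$, or with $d=2$ and $\ell\in\{2,3\}$.

\smallskip\noindent\emph{The case $d=\ell\ge3$.} The entry $(0,\ell)$
of $X$ vanishes, as $X$ has $\bb$-degree $4$. The same entry vanishes
for $A+X$ and for $\cN$, but not for $\sigma$. So $p=0$ by
\eqref{Asigma}. Then $A$ commutes with $X$, and both are diagonal in
the basis $\{f_i\}$. Since $\sigma(A+X)\sigma=A-X$, the matrix $\sigma$
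permutes the lines $\CC f_i$. It commutes with $J$ and exchanges the
first and last lines, so it reverses their order. Put
$\gamma=\beta+\ell$ and $\Omega=\bb-\gamma$. Then
$\sigma\Omega\sigma=-\Omega$, and
$$X=2\gamma\Omega,\qquad A=\gamma^2+\Omega^2-\tfrac14 .$$

As $B-X/8$ has $\bb$-degree $2$, the matrix $A+B$ is tridiagonal in the
basis $\{f_i\}$. It commutes with $J$, so $A+B=c_1J+c_2$. Suppose that
$c_1=0$. Then $X$ commutes with $\ba^2$, so it can only join the
eigenvalues $\pm\frac12$ of $\ba$. This is impossible, because $X$ has
rank at least $3$. So $B$ is Jacobi in the basis $\{f_i\}$.

It follows that $\ba$ and $\Omega$ have no proper common invariant
subspace. Hence $\Omega$ is Jacobi, with zero diagonal, in the
eigenbasis of $\ba$. The eigenvector $v=\sum v_rf_r$ for $\alpha$ is
cyclic for $\Omega$, so we may assume that all $v_r>0$. The first $i+1$
eigenspaces of $\ba$ span $F_i$. We apply Lemma \ref{hahn} to
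$\ba^2-\alpha^2$, with $m=2\alpha+1$ and $\bar r=\ell/2$. It gives
$a=k=\alpha+\frac12>-\frac12$, and \eqref{balance} for $r=0$ shows that
$a>0$. Thus $(\ba,\bb)$ is the pair of Subsection \ref{secII}.

\smallskip\noindent\emph{The case $d=2$.} Each plane
$\langle f_i,f_{i+2}\rangle$ is a block. Choose in it unit vectors
$\xi_i,\eta_i$ on which $\sigma$ is $1,-1$, and put
$\gamma_i=\beta+2i+2$. By \eqref{Asigma}, in this basis
\begin{equation}\label{block}
\bb^2=\gamma_i^2+4+4\begin{pmatrix}p&q_i\\q_i&-p\end{pmatrix},
\qquad p^2+q_i^2=\gamma_i^2 .
\end{equation}
Here $q_i\ne0$, because $\sigma_{i,i+2}\ne0$, and we choose the phases
so that $q_i<0$. The compression of $B-X/8$ to the block is diagonal in
$f_i,f_{i+2}$, so it commutes with \eqref{block}. This means that
\begin{equation}\label{compress}
B_{\xi_i\xi_i}-B_{\eta_i\eta_i}=-p .
\end{equation}

Suppose that $\ell=3$, and put $\gamma=\beta+3$, so that
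$|p|<\gamma-1$. On the eigenspace $\sigma=\pm1$ the matrix $\ba$ has
eigenvalues $a_\pm-1$ and $a_\pm+1$, where $a_\pm>0$ and
$|a_+-a_-|=1$. Summing \eqref{compress} over $i$ gives
$a_+^2-a_-^2=-p$. Hence $p\ne0$ and $4a_\pm^2=(1\mp p)^2$. Put
$$2t=B_{\xi_1\xi_1}-B_{\xi_0\xi_0}=B_{\eta_1\eta_1}-B_{\eta_0\eta_0},
\qquad r_+=|B_{\xi_0\xi_1}|,\qquad r_-=|B_{\eta_0\eta_1}| .$$
The eigenvalues of $B$ on the two eigenspaces give
$t^2+r_\pm^2=(1\mp p)^2$. The entry of $B$ between $f_0$ and $f_3$
vanishes. Computing these two vectors from \eqref{block}, we get
$$r_+^2\bigl(\gamma^2-(1+p)^2\bigr)
=r_-^2\bigl(\gamma^2-(1-p)^2\bigr).$$
Eliminating $r_\pm$ gives $p(t^2-\gamma^2)=0$. This is impossible,
since $|t|\le1+|p|<\gamma$.

So $\ell=2$. Put $\xi=\xi_0$, $\eta=\eta_0$, $\zeta=f_1$ and
$a=\alpha+1$. Then $\sigma\zeta=\zeta$ and $\ba\eta=a\eta$. On
$\langle\xi,\zeta\rangle$ we have $\ba^2=(a+1)^2-4a\Pi$, with $\Pi$ an
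orthogonal projection of rank one. By \eqref{compress},
$4a\Pi_{\xi\xi}=2a+1+p$. If $\Pi_{\xi\xi}$ were $0$ or $1$, then $A+B$
would be diagonal in $\xi,\zeta$, with entries differing by
$2(1+p)=\mp4a\ne0$. Then $f_1$ would be an eigenvector of the Jacobi
matrix $J$, which is absurd. Hence $|p+1|<2a$ and
$\Pi_{\xi\xi}=1/(1+\kappa)$. Also $|p|<\beta+2$ by \eqref{block}. After
adjusting the phase of $\zeta$, $(\ba,\bb)$ is the pair of Subsection
\ref{secIII}.

\smallskip\noindent\emph{Identification of the weight.} In both
remaining cases we have a frame $T^\circ$ of a weight of type II or III
with exponents $(\ba,\bb,\nu^\circ)$. By \eqref{local},
$T\cP=T^\circ\cP$. By \eqref{trace}, $\nu$ and $\nu^\circ$ have the same
spectrum. The $j$-th column of $T^\circ$ is asymptotic to
$u^{\nu_j/2}e_j^\circ$, where $e_j^\circ$ is an eigenvector of
$\nu^\circ$ for $\nu_j$. So the only elements of $T^\circ\cP$ which are
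$O(|u|^{\nu_0/2})$ are the multiples of the first column. Applying this
to $H$, we get $e_0\in\CC e_0^\circ$.

The matrix $X=\frac12(\bb^2-\sigma\bb^2\sigma)$ is the same for both
frames. It is Jacobi in the basis $\{e_j^\circ\}$ and tridiagonal in
the basis $\{e_j\}$. Up to scalars, both bases are therefore obtained
by orthogonalizing $e_0,Xe_0,\dots,X^\ell e_0$. Hence $\nu=\nu^\circ$,
and $T^{-1}T^\circ$ is constant by \eqref{local}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The first assertion and the implication (d)$\Rightarrow$(a) are
Proposition \ref{existence}. The implication (c)$\Rightarrow$(a) is
clear.

Assume (a), and write a regular operator as $S_1+iS_2$ with $S_1,S_2$
symmetric of order at most two. At a suitable point, the discriminant
of the leading coefficient of $S_1+tS_2$ is a nonzero polynomial in
$t$. So $E=S_1+tS_2$ is regular for some real $t$. Propositions
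\ref{form} and \ref{comm} now give (b).

Assume (b). Then $\nu$ is simple, and Lemma \ref{shape} with
Propositions \ref{casei} and \ref{caseii} gives (d). In both cases
$\bb$ is simple. By the last assertion of Lemma \ref{shape},
Proposition \ref{generate} applies and gives (c). \qed

\begin{remark*}
By Proposition \ref{generate}, the pencil spanned by $D$ and $E$ is
determined by $W$ up to additive constants. The leading coefficient of
$E$ never vanishes at $u=0$. It vanishes at $u=1$ exactly when $J$
commutes with $\ba$. This holds for type I, fails for type II, and
holds for type III only when $\kappa=1$, that is, when $p=-1$. This
proves the inequivalence stated in the Introduction.
\end{remark*}

\section{A weight without a hypergeometric operator}\label{example}

One might expect condition (a) alone to imply (d) for irreducible
weights. This is false.

\begin{prop}
Let $t=1-u$ and
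$$W=u^{1/4}\,\Psi^*\diag(t/4,\,1,\,1/u)\,\Psi,\qquad
\Psi=\begin{pmatrix}1&0&0\\1&2t&0\\1&t&ut\end{pmatrix}.$$
Then $W$ is irreducible and satisfies \textup{(a)} but not
\textup{(d)}. In particular it has no symmetric hypergeometric
operator.
\end{prop}

\begin{proof}
The map $F\mapsto f=\Psi F$ identifies $\cP$ with the triples of
polynomials satisfying
\begin{equation}\label{glue}
f_0(1)=f_1(1)=f_2(1),\qquad f_0(0)+f_1(0)=2f_2(0).
\end{equation}
The condition $\deg F\le w$ becomes $\deg f_j\le w+j$. With primes
denoting $d/du$, define $R_1f=(g_1,g_2)$ and $R_2f=(h_0,h_1)$ by
\begin{align*}
g_1&=f_1'+\frac{f_0+f_1-2f_2}{4u}+\frac{f_1-f_2}{2t},\qquad
g_2=f_2'+\frac{f_2-f_1}{2t},\\
h_0&=4uf_0'+11f_0+8\,\frac{f_1-f_0}t,\\
h_1&=8uf_1'+f_0+10f_1+4\,\frac{f_2-f_1}t .
\end{align*}
Both are pairs of polynomials of degrees at most $w$ and $w+1$. They
satisfy $g_1(1)=g_2(1)$ and $h_0(0)=h_1(0)$. On such pairs we use the
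Hermitian forms
$$\int_0^1u^{1/4}t\,(u|g_1|^2+|g_2|^2)\,du,\qquad
\int_0^1u^{-3/4}t\,(2|h_1|^2-t|h_0|^2)\,du .$$
Integration by parts produces no boundary terms, and the adjoints are
$$R_1^\dagger g=\begin{pmatrix}g_1\\
-utg_1'+(\frac32u-t)g_1-\frac12g_2\\[2pt]
-utg_2'+(\frac32u-\frac14t)g_2-\frac12ug_1\end{pmatrix},$$
$$R_2^\dagger h=8\begin{pmatrix}2th_0'+h_0+(h_1-h_0)/u\\
-2th_1'+h_0+(h_1-h_0)/u\\h_1\end{pmatrix}.$$
These triples satisfy \eqref{glue} and the degree bounds. So
$R_1^\dagger R_1$ and $R_2^\dagger R_2$ define symmetric elements of
$\DW$. In the coordinates $f$ their leading coefficients are
$-ut\diag(0,1,1)$ and $64\,ut\diag(1,-2,0)$. A generic combination of
them is regular.

The given factorization of $W$ provides a frame of the form
$u^{\nu/2}G_\infty$ with $\nu=\diag(\frac94,\frac{13}4,\frac{17}4)$. So
$\DW$ is commutative by Lemma \ref{decay}. A constant symmetric
projection commutes with both leading coefficients, so it acts on $f$
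as a coordinate projection. It preserves \eqref{glue} only if it is $0$
or $I$. Thus $W$ is irreducible.

For a weight of type I, II or III, the leading coefficients of the
second order operators in $\DW$ span a plane which contains $ut\,I$.
The plane spanned by the two coefficients above does not. So (d) fails,
and the last assertion follows from Theorem \ref{main}.
\end{proof}

\end{document}
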